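# Undecidability in groups with quadratic Dehn function, without S-machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii and Sapir proved that the isomorphism problem is undecidable for finitely presented groups with quadratic Dehn function, even when one of the two groups is fixed. We give a short proof using explicit groups $\mathbb Z^{12}\rtimes(\mathbb Z^2\times F_m)$, which are torsion-free and linear over $\mathbb Z$. The only undecidability result needed is the Adian–Rabin theorem. We also give short proofs of the other theorems of their paper.

## 1. Introduction

Write $\delta_G$ for the Dehn function of $G$, and $f\preceq g$ if $f(n)\le Cg(Cn)+Cn$ for some $C$ and all $n\ge1$. A *QD-group* is a finitely presented group whose Dehn function is equivalent to $n^2$.

**Previous results.** Olshanskii and Sapir [OS22, Theorem 1.1] proved that isomorphism with a certain fixed QD-group is undecidable among QD-groups. Theirs is the only proof I know. It starts from the group of [OS20], which is built from a tower of S-machines. It imports the long proof that this group is QD, and then analyses its torsion elements and their centralizers.

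Without the quadratic bound, easier constructions were known. Examples are Miller's free-by-free groups (see [Mil]), Bridson's combable groups [Br03], and the groups $\mathbb Z^4\rtimes F_m$ of Levitt [Le], who also credits Zimmermann. The last have exponential Dehn function [Br95].

**What is new.** Extend scalars in $\mathbb Z^4\rtimes F_m$ to a totally real cubic ring, and let two units of that ring act as well. We show that the Dehn function then becomes quadratic, *whatever the action of $F_m$*. The filling argument therefore never has to follow a computation. This gives the Olshanskii–Sapir theorem in a stronger form.

**Theorem A.** *There are a QD-group $\bar G$ and a computable sequence of finite presentations of QD-groups $G_1,G_2,\dots$ such that no algorithm decides whether $G_n\cong\bar G$. All these groups have the form $\mathbb Z^{12}\rtimes(\mathbb Z^2\times F_m)$ with $m$ fixed. They are torsion-free and linear over $\mathbb Z$.*

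The whole proof is in Sections 2 and 3. It uses basic facts about Dehn functions: $\mathbb Z^2\times F_m$ is QD, and $\delta_H\preceq\delta_G$ when $H$ is a retract of $G$. It also uses one classical result.

**Adian–Rabin theorem.** *There are $k\ge2$ and $l$ such that no algorithm decides whether a presentation with $k$ generators and $l$ relators defines the trivial group.*

The standard proof produces presentations of fixed size [Mil, §3]. One may take $k=2$ and $l=10$ [KLR], but the values do not matter here.

Sections 4 and 5 are not needed for Theorem A. They prove the remaining theorems of [OS22]. As there, the *power conjugacy problem* asks whether $g^p$ is conjugate to $h^q$ for some nonzero integers $p,q$.

**Theorem B.** *Some QD-group has undecidable conjugacy problem and decidable power conjugacy problem. In this group, orders of elements are computable and conjugacy of elements of infinite order is decidable.*

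**Theorem C.** *Some CAT(0) group has decidable conjugacy problem and undecidable power conjugacy problem.*

**Theorem D.** *There is a right-angled Artin QD-group that contains, for every recursive function $f$, a finitely presented subgroup $H$ with $f\preceq\delta_H$.*

Theorem B is [OS22, Theorems 1.3(1) and 1.4]. Theorem C strengthens their Theorem 1.3(2), where the group is only asserted to be finitely presented. Theorem D strengthens their Theorem 1.2, where the ambient group depends on $f$.

**Sources of ideas.** Section 2 adapts the method of Gromov [Gr] and Cornulier–Tessera [CT, Theorem 3.1], where the acting group is abelian. Section 3 uses Mihailova's subgroups [Mih] in the manner of Miller and Levitt. Further credits appear in Sections 4 and 5.

## 2. A criterion for a quadratic Dehn function

A *norm* on an abelian group is a nonnegative function with $\|0\|=0$, $\|-v\|=\|v\|$ and $\|v+w\|\le\|v\|+\|w\|$. Theorem A needs only real vector spaces.

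**Proposition 1.** *Let $B=\mathbb Z^2\times E$, with $E$ free of finite rank, act by Lipschitz automorphisms on normed abelian groups $V_1,V_2,V_3$. Give $V=V_1\oplus V_2\oplus V_3$ the maximum norm, and let $\Lambda\le V$ be a $B$-invariant subgroup. Assume:*

*(a) for each pair $i\ne j$, some $z\in\mathbb Z^2$ satisfies $\|z\cdot v\|\le\frac12\|v\|$ on $V_i\oplus V_j$;*

*(b) bounded subsets of $\Lambda$ are finite, and $V=\Lambda+\Delta$ for some bounded set $\Delta$.*

*Then $G=\Lambda\rtimes B$ is a QD-group.*

**Proof.** We first fill loops in $\Gamma=V\rtimes B$. Let $T$ be a finite symmetric generating set of $B$ containing $1$ and the three elements $z$ from (a). Let $K\ge2$ be a Lipschitz constant for all elements of $T$. Put
$$S=T\cup\{v\in V:\|v\|\le1\}.$$

A *relation* is a word in $S$ equal to $1$ in $\Gamma$. Fix $\ell\ge5$ such that the relations in the letters $T$ of length at most $\ell$ present $B$. Take all relations of length at most $\ell$ as relators, and measure area with respect to them. A priori, areas may be infinite.

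Suppose a word has length at most $n$ and its $V$-letters have norm at most $\varepsilon$. Collecting its $T$-letters on one side shows that its value is
$$vb=bv',\qquad\text{where } |b|_T\le n\ \text{ and }\ \|v\|,\|v'\|\le nK^n\varepsilon. \tag{1}$$

*Step 1. A relation of length $n$ whose $V$-letters all lie in one sum $V_i\oplus V_j$ has area $O(n^2)$.*

Take $z$ as in (a), and conjugate the relation by $z$. At a cost of $n$ relators of length 4, this replaces each letter $s$ by the letter $zsz^{-1}$. The $T$-letters do not change, because $z$ is central in $B$. The norms of the $V$-letters are at least halved. After $O(n)$ repetitions, costing $O(n^2)$, we have a relation $s_1\cdots s_n$ whose $V$-letters have norm at most $1/(nK^n)$.

Write $s_1\cdots s_r=b_rv_r$ with $b_r\in B$ and $v_r\in V$. Then $v_0=v_n=0$, and each $v_r$ is a letter of $S$ by (1). Let $\bar s_r\in T$ be the image of $s_r$ in $B$. The $n$ relators $v_{r-1}s_r=\bar s_rv_r$ convert our relation to $\bar s_1\cdots\bar s_n$. This has area $O(n^2)$ because $B$ is QD.

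*Step 2. Every relation of length $n$ has area $O(n^2)$.*

For each $i$, fix one of our three elements $z$ that halves norms on $V_i$. Represent $v\in V_i$ by the word
$$\hat v=z^{-r}\,(z^r\cdot v)\,z^r,$$
where $r\ge0$ is least with $\|z^r\cdot v\|\le1$. Its length is $O(\log(2+\|v\|))$. Represent $b\in B$ by a shortest $T$-word $\hat b$. For $g=v_1v_2v_3b$ with $v_i\in V_i$, put $\sigma(g)=\hat v_1\hat v_2\hat v_3\hat b$. In particular, $S$ generates $\Gamma$.

Suppose $g=v_1v_2v_3b$ and $g'=v_1'v_2'v_3'b'$ have $S$-length at most $n$, and put $u_i=b\cdot v_i'$. Ten substitutions turn $\sigma(g)\sigma(g')$ into $\sigma(gg')$:
$$\hat b\,\widehat{v_i'}\to\hat u_i\hat b,\qquad
\hat v_j\hat u_i\to\hat u_i\hat v_j\ \ (i<j),\qquad
\hat v_i\hat u_i\to\widehat{v_i+u_i},\qquad
\hat b\,\widehat{b'}\to\widehat{bb'}.$$
By (1), all vectors here have norm at most $2nK^{2n}$. So each substitution is a relation of length $O(n)$. Each involves at most two of the $V_i$. By Step 1, the total cost is at most $Cn^2$ for a constant $C\ge1$.

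Let $D(n)$ be the supremum of the areas of $w\,\sigma(w)^{-1}$ over words $w$ of length at most $n$. Then $D(1)\le1$, since $\ell\ge5$. Cutting a word in half gives
$$D(2n)\le2D(n)+Cn^2 .$$
By induction $D(2^r)\le C4^r$, so $D(n)=O(n^2)$. If $w$ is a relation, then $\sigma(w)=\sigma(1)$ is a relator. This proves Step 2.

*Step 3. Passing to $G$.*

We may assume $0\in\Delta=-\Delta$. Since $\Gamma=G\Delta$, we can "round" each $g\in\Gamma$ to an element $[g]\in G\cap g\Delta$, with $[g]=g$ for $g\in G$. For $s\in S$, the element $[g]^{-1}[gs]$ lies in $Y=G\cap\Delta S\Delta$. This set is finite by (b), since its elements have $B$-part in $T$ and bounded $V$-part. Rounding turns $S$-paths into $Y$-paths, so $Y$ generates $G$.

Take a loop of length $n$ in the Cayley graph of $(G,Y)$. Replace each edge by an $S$-path of bounded length. Fill the new loop by a van Kampen diagram with $O(n^2)$ faces, and round all its vertices. The result is a diagram labelled by $Y$ whose faces have perimeter at most $\ell$. Its boundary visits the vertices of the original loop in order, at bounded intervals. So $n$ more faces of bounded perimeter complete a filling of that loop.

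Thus the finitely many $Y$-relations of some bounded length present $G$, and $\delta_G\preceq n^2$. Since $G$ retracts onto $\mathbb Z^2$, also $n^2\preceq\delta_G$. ∎

## 3. Proof of Theorem A

### The groups

Let $R=\mathbb Z[\theta]/(\theta^3-3\theta+1)$. Both $\theta$ and $\theta-1$ are units, because
$$\theta(3-\theta^2)=1=(\theta-1)(\theta^2+\theta-2).$$

Let $F$ be free on $x_1,\dots,x_k$. Fix an embedding $F\le \mathrm{SL}_2(\mathbb Z)$, and regard $F\times F$ as a group of block diagonal matrices in $\mathrm{GL}_4(\mathbb Z)$. For a tuple $\mathbf h=(h_1,\dots,h_m)$ in $F\times F$ with $m\ge2$, define
$$G(\mathbf h)=\Lambda\rtimes(\mathbb Z^2\times E),\qquad\Lambda=R^4\cong\mathbb Z^{12}.$$
Here the basis of $\mathbb Z^2$ acts by the scalars $\theta$ and $\theta-1$. The group $E$ is free of rank $m$, and its basis acts by $h_1,\dots,h_m$.

The usual finite presentation of this semidirect product is computable from $\mathbf h$. The group is torsion-free. It embeds in $\mathrm{Aff}(\mathbb Z^{12})\times\mathbb Z^2\times E$, so it is linear over $\mathbb Z$.

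**Lemma 2.** *$G(\mathbf h)$ is a QD-group.*

**Proof.** By sign changes, the cubic has roots
$$\lambda_1\in(1,2),\qquad\lambda_2\in(0,\tfrac12),\qquad\lambda_3\in(-2,-1).$$
Evaluation at these roots embeds $R$ as a lattice in $\mathbb R^3$, since the Vandermonde determinant is nonzero. So $\Lambda$ is a lattice in $V_1\oplus V_2\oplus V_3$, where $V_i=\mathbb R^4$. This gives (b).

On $V_i$, an integer matrix acts as itself and $\theta$ acts as $\lambda_i$. Hence

- $\theta-1$ contracts $V_1\oplus V_2$;
- $\theta^{-1}$ contracts $V_1\oplus V_3$;
- $\theta/(\theta-1)$ contracts $V_2\oplus V_3$.

Suitable powers of these units satisfy (a), so Proposition 1 applies. ∎

**Lemma 3.** *The isomorphism type of $G=G(\mathbf h)$ determines that of $L=\langle h_1,\dots,h_m\rangle$.*

**Proof.** The subgroup $N=\Lambda\rtimes\mathbb Z^2$ is the largest solvable normal subgroup of $G$, since $G/N$ is free and nonabelian. Its derived subgroup is $\Lambda$, since $(\theta-1)\Lambda=\Lambda$. So the abstract group $G$ determines $N$ and $\Lambda$.

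Conjugation on $\Lambda$ maps $N$ onto the scalar group $A=\langle\theta,\theta-1\rangle$, and maps $G$ onto $AL$. As $F\times F$ has trivial centre, $A\cap L=1$. Thus $AL/A\cong L$. ∎

### The reduction

Take a presentation $Q=\langle x_1,\dots,x_k\mid r_1,\dots,r_l\rangle$. Its *Mihailova subgroup* is
$$L_Q=\{(u,v)\in F\times F: u=v\text{ in }Q\}.$$
It is generated by the elements $(x_i,x_i)$ and $(r_j,1)$. Indeed, the group they generate contains the diagonal and all conjugates of the $(r_j,1)$, and $(u,v)=(uv^{-1},1)(v,v)$.

Define two tuples of length $m=2k+l$:
$$\begin{aligned}
\mathbf h_Q&=\big((x_i,x_i)_{i\le k},\ (r_j,1)_{j\le l},\ (1,1)_{i\le k}\big),\\
\bar{\mathbf h}&=\big((x_i,x_i)_{i\le k},\ (1,1)_{j\le l},\ (x_i,1)_{i\le k}\big).
\end{aligned}$$
Put $\bar G=G(\bar{\mathbf h})$. This group does not depend on the relators $r_j$.

**Lemma 4.** *$G(\mathbf h_Q)\cong\bar G$ if and only if $Q$ is trivial.*

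**Proof.** Multiplying one entry of a tuple by a word in the other entries amounts to changing the basis of $E$. It therefore preserves the isomorphism type of $G(\mathbf h)$.

Suppose $Q=1$. The first $k+l$ entries of $\mathbf h_Q$ generate $F\times F$, so such moves turn the last $k$ entries into the $(x_i,1)$. Now the first $k$ and last $k$ entries generate $F\times F$, so further moves make the middle entries trivial. We have reached $\bar{\mathbf h}$.

Conversely, suppose $G(\mathbf h_Q)\cong\bar G$. By Lemma 3, $L_Q\cong F\times F$. Hence $L_Q$ is generated by elements with nonabelian centralizer. Such an element has the form $(u,1)$ or $(1,v)$, because nontrivial elements of $F$ have cyclic centralizers. So it lies in the kernel of the natural surjection $L_Q\to Q$. Thus $Q=1$. ∎

Take $k,l$ from the Adian–Rabin theorem, and let $Q$ run through all presentations of that size. Lemmas 2 and 4 prove Theorem A. ∎

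## 4. Conjugacy and power conjugacy

Now fix a finitely presented group $Q$ with undecidable word problem (Novikov–Boone). Keep the notation $F$ and $L_Q$, and let $h_1,\dots,h_m$ generate $L_Q$. Encoding membership in $L_Q$ by orbits of vectors is an idea of Bogopolski, Martino and Ventura [BMV].

### Proof of Theorem B

We repeat the construction over the ring $R=\mathbb F_2[\theta,\theta^{-1},(\theta+1)^{-1}]$, which underlies Baumslag's metabelian group (see [CT]). Put $A=\langle\theta,\theta+1\rangle\cong\mathbb Z^2$.

Consider the upper and lower unitriangular groups with off-diagonal entry in $\theta\mathbb F_2[\theta]$. They generate their free product, by ping-pong on the sets $\{\deg x>\deg y\}$ and $\{\deg x<\deg y\}$ of vectors $(x,y)$. So we may embed $F$ in $\mathrm{SL}_2(\mathbb F_2[\theta])$. Then
$$A\times F\text{ acts freely on }R^2\setminus\{0\}. \tag{2}$$
Indeed, suppose $au$ fixes a nonzero vector, with $a\in A$ and $u\in F$. Then $a$ and $a^{-1}$ are the eigenvalues of $u$. Both are integral over $\mathbb F_2[\theta]$, so $a=1$. Thus $u$ is unipotent, so $u^2=1$, and hence $u=1$.

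Let $G=\Lambda\rtimes B$, where $\Lambda=R^2\oplus R^2$, $B=A\times E$, and a basis of the free group $E$ acts by $h_1,\dots,h_m$. We compute with elements as pairs $(v,b)$. A word representing a given pair can be found by enumeration.

*The group is QD.* For $\nu\in\{0,1,\infty\}$, let $V_\nu$ be $R^4$ with the maximum norm given by $|r|_\nu=2^{-\operatorname{ord}_\nu r}$. Embed $\Lambda$ diagonally. The units
$$\theta(\theta+1),\qquad\theta/(\theta+1)^2,\qquad(\theta+1)/\theta^2$$
vanish at the three pairs of places, which gives (a). Only finitely many elements of $R$ have poles of order below a given bound. By partial fractions, any three principal parts at $0,1,\infty$ are realized by one element of $R$. These two facts give (b), and Proposition 1 applies.

*Conjugacy is undecidable.* Fix $0\ne e\in R^2$ and let $w\in F$. By (2), the elements $(e,e)$ and $(we,e)$ of $\Lambda$ are conjugate in $G$ exactly when $(w,1)\in L_Q$. This means $w=1$ in $Q$.

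*Orders.* A nontrivial element $(v,b)$ has order 2 if $b=1$, and infinite order otherwise.

*Conjugacy for infinite order.* Conjugacy is decidable in $B$. So it suffices to compare $(v,b)$ and $(v',b)$ with $b=(a,\phi)\ne1$. Let $C$ be the centralizer of $b$ in $B$. It equals $B$ if $\phi=1$. Otherwise it equals $A\times\langle\phi_0\rangle$, where $\phi_0$ is the computable maximal root of $\phi$.

The two elements are conjugate exactly when $v$ and $v'$ lie in one $C$-orbit in
$$\Lambda/(1-b)\Lambda=M_1\oplus M_2,$$
where the summands come from the two blocks $R^2$. Call a block *inert* if $b$ acts trivially on it. For an inert block, $M_i=R^2$. On any other block, $d=\det(1-b)\ne0$ by (2), so $M_i$ is a computable quotient of the finite group $(R/dR)^2$.

If $v$ vanishes on all inert blocks, its $C$-orbit in $M_1\oplus M_2$ is finite and can be listed.

Otherwise $v_i\ne0$ on some inert block. Then $a=1$ by (2), so $\phi\ne1$. Since $F$ is torsion-free, $\phi_0$ acts trivially on every inert block. An element $(a',\phi_0^r)$ taking $v$ to $v'$ must therefore satisfy $a'v_i=v_i'$. We can decide whether such an $a'\in A$ exists, and it is then unique. The $\langle\phi_0\rangle$-orbit of $a'v$ in $M_1\oplus M_2$ is finite and can be listed.

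*Power conjugacy.* If both elements have finite order, the answer is yes. If exactly one does, the answer is no. For elements $g,h$ of infinite order and $p\ge1$, we claim that
$$g^p=h^p\ \Longrightarrow\ g^2=h^2. \tag{3}$$
Roots are unique in $B$, so $g=(v,b)$ and $h=(v+y,b)$ with $(1+b+\dots+b^{p-1})y=0$. Hence $b^py=y$. As $A\times F$ is torsion-free, (2) shows that $y$ is supported on inert blocks. Thus $(1+b)y=0$, which proves (3).

For $b=(a,\phi)$, let $|b|$ be the $\ell^1$-norm of $a\in\mathbb Z^2$ plus the cyclically reduced length of $\phi$. This is a conjugacy invariant, it is positive for $b\ne1$, and $|b^p|=|p|\,|b|$.

Given $g,g'$ of infinite order, replace them by positive powers whose images in $B$ have the same invariant. This does not change the answer. Conjugacy of $g^p$ and $(g')^q$ now forces $q=\pm p$. By (3), it remains to test whether $g^2$ is conjugate to $(g')^{\pm2}$, which we can do. ∎

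### Proof of Theorem C

We use HNN extensions of the kind studied by Leary and Minasyan [LM]. CAT(0) groups are finitely presented, have at most quadratic Dehn function, and have decidable conjugacy problem [BH, III.Γ.1].

Identify $\mathbb Q^4$ with the rational quaternions. The unit quaternions $(3+4i)/5$ and $(3+4j)/5$ generate a free group, by the following classical argument. Modulo 5, the elements $3\pm4i$ and $3\pm4j$ become rank-one matrices in $M_2(\mathbb F_5)$. A product of rank-one matrices vanishes only if two adjacent factors have product zero. Here that happens only for a quaternion and its conjugate. So no reduced product of length $n\ge1$ equals $5^n$.

Embed $F$ in this free group. Then $F\times F$ acts on $\mathbb R^4$ by the rational isometries $(u,v)\cdot x=uxv^{-1}$. Put
$$H=\big\langle\mathbb Z^4,t_1,\dots,t_m\ \big|\ t_ixt_i^{-1}=h_i\cdot x\ \text{ for }x\in\mathbb Z^4\cap h_i^{-1}\cdot\mathbb Z^4\big\rangle.$$
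The group $H$ acts isometrically on $\mathbb R^4$, with $\mathbb Z^4$ translating and $t_i$ acting as $h_i$. Its Bass–Serre tree is locally finite, and the vertex stabilizers act properly and cocompactly on $\mathbb R^4$. So $H$ acts properly and cocompactly on the product of the tree with $\mathbb R^4$. Hence it is CAT(0) and has decidable conjugacy problem.

Given $w\in F$, choose $n\ge1$ with $nw\in\mathbb Z^4$. Write $\mathbf 1\in\mathbb Z^4$ for the quaternion $1$.

Suppose that $p\mathbf 1$ and $qnw$ are conjugate in $H$, with $p,q\ne0$. The action on $\mathbb R^4$ gives $qnw=p\,uv^{-1}$ for some $(u,v)\in L_Q$. Then $w^{-1}uv^{-1}\in F$ is a scalar, so it is central and hence trivial. Thus $w=1$ in $Q$.

Conversely, if $w=1$ in $Q$, write $(w,1)$ as a word in the $h_i$. For sufficiently divisible $p$, the same word in the $t_i$ conjugates $pn\mathbf 1$ to $pnw$. So $\mathbf 1$ and $nw$ have conjugate nonzero powers exactly when $w=1$ in $Q$. ∎

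## 5. Proof of Theorem D

We use Conway's arithmetic encoding of register machines [Co]. As in Kharlampovich–Myasnikov–Sapir [KMS], the machines halt from every configuration. Kazachkov [Ka] uses a related encoding for membership problems in right-angled Artin groups. Recording halting by a commutator goes back to Boone.

### A slow dynamical system

**Lemma 5.** *For every recursive $g:\mathbb N\to\mathbb N$ there are a finite set $\Sigma$, an element $p_0\in\Sigma$, a self-map $\tau$ of $\Sigma\times\mathbb Z$, and a finite set $Z$ with $\tau(Z)\subseteq Z$, such that:*

1. *$\tau$ is given by finitely many rules $(p,ax+b)\mapsto(q,cx+d)$, for $x\in\mathbb Z$, with $a,c\ge1$;*
2. *every orbit enters $Z$, and the orbit of $(p_0,2^n)$ takes at least $g(n)$ steps to do so.*

**Proof.** A register machine has instructions of two kinds: "increment a register and go to state $q$", and "if a register is nonzero, decrement it and go to $q$; otherwise go to $q'$". Such machines compute all recursive functions [Min]. Let $M$ compute $g$ into an initially empty register. On input $n$ it takes at least $g(n)$ steps.

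Build a machine $M'$ with new registers $X,Y$, a clock and a scratch register. It repeats the following loop, whose initial state is $p_0$.

> Clear the registers of $M$ and copy $X$ to its input. Increment $Y$ and copy it to the clock. Run $M$, decrementing the clock at each step. Halt if $M$ halts. Return to $p_0$ if the clock runs out.

Clearing and copying use simple loops, each counting one register down to zero. Copying first clears its target and the scratch register. So from any configuration, $M'$ halts or reaches $p_0$. At successive visits to $p_0$, the value of $X$ is constant and $Y$ grows. Hence $M'$ always halts. Started at $p_0$ with $X=n$, it takes at least $g(n)$ steps.

Let $\Sigma$ be its set of states. Assign distinct primes to the registers, with 2 assigned to $X$. A nonzero integer encodes the register contents by the exponents of these primes. For the register with prime $\lambda$, an increment gives the rule $(p,x)\mapsto(q,\lambda x)$. A conditional instruction gives
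$$(p,\lambda x)\mapsto(q,x),\qquad(p,\lambda x+b)\mapsto(q',\lambda x+b)\quad(0<b<\lambda).$$
At the halting state $h$, use $(h,2x+b)\mapsto(h,x)$ for $b=0,1$. The set $Z=(\Sigma\times\{0\})\cup\{(h,-1)\}$ has the required properties. ∎

Given $f$, apply the lemma with $g(n)=\max\{f(j):1\le j\le2^{n+1}\}$.

We next replace the rules by translations. Let $I$ be the set of pairs $(p,a)$, where $p\in\Sigma$ and $a$ ranges from 1 to the largest multiplier in the rules. Identify $I$ with a finite subset of $\mathbb Z$, and put $\Omega=\mathbb Z^2\times I\subset\mathbb Z^3$. Make $\Omega$ a graph with the following edges, for all $x,y\in\mathbb Z$:

- $(x,y;p,a)$ is joined to $(x+1,y-a;p,a)$;
- $(0,y;p,a)$ is joined to $(0,y;p,1)$;
- for each rule, $(x,b;p,a)$ is joined to $(x,d;q,c)$.

The edges form finitely many families $\rho=(\alpha,\beta,W)$, each joining $\alpha+w$ to $\beta+w$ for all $w\in W$. Here $W$ is one of the subgroups $\mathbb Z^2$, $0\times\mathbb Z$, $\mathbb Z\times0$ of $\mathbb Z^2\le\mathbb Z^3$.

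Define $\pi(x,y;p,a)=(p,ax+y)$. Edges of the first two kinds preserve $\pi$ and connect each of its fibres. Edges of the third kind project onto the steps of $\tau$. Choose a finite set $\Omega_0$ with $\pi(\Omega_0)=Z$. Then every vertex is connected to $\Omega_0$. The time needed to enter $Z$ changes by at most one along an edge, so
$$\operatorname{dist}(\omega_n,\Omega_0)\ge g(n),\qquad\text{where }\omega_n=(0,2^n;p_0,1). \tag{4}$$

### The ambient group

Put
$$P=(\mathbb Z^3*\langle t\rangle)\times(\mathbb Z^2*\langle u\rangle),\qquad C_W=\langle W,t\rangle\times\langle W,u\rangle.$$
Let $G'$ be the HNN extension of $P$ with one stable letter $s_\rho$ centralizing $C_W$ for each family $\rho=(\alpha,\beta,W)$. Define $G$ in the same way, but with exactly two stable letters for each of the three subgroups $W$.

The group $G$ is a right-angled Artin group independent of $f$. It is QD, since it is CAT(0) and retracts onto $\mathbb Z^2$. The group $G'$ is obtained from $P$ by amalgamating with groups $C_W\times F_{n(W)}$ along $C_W$. Embedding each free group $F_{n(W)}$ in $F_2$ embeds $G'$ in $G$, by the normal form theorem for amalgams. So it suffices to find $H$ in $G'$.

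### The subgroup

Write $t_\omega=\omega t\omega^{-1}$ in the first factor of $P$, and $u_v=vuv^{-1}$ in the second. The $t_\omega$ with $\omega\in\Omega$ freely generate a group $\mathcal T$. The $u_v$ with $v\in\mathbb Z^2$ freely generate a group $\mathcal U$. With $\tilde v=(v,v)$, put
$$N=(\mathcal T\times\mathcal U)\rtimes\{\tilde v:v\in\mathbb Z^2\}\le P.$$
This group has generators $\tilde e_1,\tilde e_2,u$ and $t_{(0,0,i)}$ for $i\in I$. Its defining relations are $[\tilde e_1,\tilde e_2]=1$ and
$$[t_\omega,u]=1\qquad(\omega\in\Omega), \tag{5}$$
where $t_{(v,i)}$ abbreviates $\tilde v\,t_{(0,0,i)}\tilde v^{-1}$.

Use $r_\rho=\beta s_\rho\alpha^{-1}$ as new stable letters of $G'$, with $\alpha,\beta$ in the first factor of $P$. Comparing the projections of the two factors to $\mathbb Z^3$ and $\mathbb Z^2$ gives
$$N\cap\alpha C_W\alpha^{-1}=\langle t_\alpha,\ u,\ \tilde w\ (w\in W)\rangle,$$
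and likewise for $\beta$. The letter $r_\rho$ conjugates the first of these intersections onto the second:
$$r_\rho t_\alpha r_\rho^{-1}=t_\beta,\qquad[r_\rho,u]=1,\qquad[r_\rho,\tilde w]=1\quad(w\text{ in a basis of }W). \tag{6}$$
So a word that is reduced over $N$ remains reduced over $P$. By Britton's lemma, the subgroup $H$ generated by $N$ and all the $r_\rho$ is the HNN extension of $N$ defined by (6).

The relations (6) and $[\tilde e_1,\tilde e_2]=1$ imply $r_\rho t_{\alpha+w}r_\rho^{-1}=t_{\beta+w}$. They therefore make the relations (5) at adjacent vertices equivalent. So we need (5) only for $\omega\in\Omega_0$, and $H$ is finitely presented.

### The lower bound

Suppose $[t_{\omega_n},u]$ has a van Kampen diagram with $m$ faces over this finite presentation. The relators involving $u$ are $[r_\rho,u]$ and $[t_\omega,u]$ with $\omega\in\Omega_0$. A $u$-corridor joins the two boundary $u$-edges. Its side expresses $t_{\omega_n}$ as a product of at most $m$ factors $r_\rho^{\pm1}$ and $t_\omega^{\pm1}$, with $\omega\in\Omega_0$.

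While stable letters remain in this product, Britton's lemma gives a pinch $r_\rho xr_\rho^{-1}$ or $r_\rho^{-1}xr_\rho$ with $x\in\mathcal T$. After free reduction, $x$ involves only the $t_{\alpha+w}$, or only the $t_{\beta+w}$, respectively. Removing the pinch moves each of these subscripts along one edge of $\Omega$.

There are at most $m$ pinches. So $t_{\omega_n}$ is a product of elements $t_\omega^{\pm1}$ with $\operatorname{dist}(\omega,\Omega_0)\le m$. Since the $t_\omega$ form a free basis, $\omega_n$ is one of these vertices. By (4), $m\ge g(n)$.

The word $[t_{\omega_n},u]$ has length at most $2^{n+3}$. For $2^n\le j<2^{n+1}$ we conclude that
$$f(j)\le g(n)\le\delta_H(2^{n+3})\le\delta_H(8j).$$
Thus $f\preceq\delta_H$. ∎
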